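\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}

\title{A polynomial time approximation scheme for\\ multi-level lot sizing in assembly systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lot sizing in assembly systems is a basic model of production planning. An end product is built from components that form a tree, and its demand is given for each of $T$ periods. Every item has a setup cost per order and a holding cost per unit and period. The task is to meet all demand on time at minimum total cost.

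The problem has been studied since the early 1970s. The best known approximation ratio is $2$, obtained by Roundy (1993) and by Levi, Roundy, and Shmoys (2006). We give a deterministic polynomial time $(1+\epsilon)$-approximation algorithm for arbitrary trees and arbitrary demands. We reduce the problem to a covering problem and split the latter into pieces that each offer only $O_\epsilon(\log T)$ choices for an order. Each piece can then be solved exactly by a dynamic program over the tree. We also show that the problem has no approximation scheme, unless $\mathrm{P}=\mathrm{NP}$, if the holding costs of the items may change over time.
\end{abstract}

\section{Introduction}

The assembly problem is the multi-level version of the lot sizing model of Wagner and Whitin~\cite{WW58}. We are given a rooted tree $V$ of items. The root is the end product, and every other item is a component of its parent. The end product has a demand $d_t\in\mathbb{N}_0$ in each period $t=1,\dots,T$, which must be met without delay. Each item $v$ has a setup cost $K_v\ge0$ and an echelon holding cost $h_v\ge0$. The latter is paid per period for every unit of $v$ in the system, including units already built into other items.

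It is well known that there is an optimal solution in which an item is ordered only together with its parent, and only when its echelon stock is empty~\cite{CW73,LRS06}. We delete leading periods without demand, so that $d_1>0$. A \emph{plan} then consists of a set $S_v\subseteq\{1,\dots,T\}$ of order periods for each item $v$, such that $1\in S_v$ and $S_v\subseteq S_u$ for the parent $u$ of $v$. Its cost is
\[
\sum_{v\in V}\bigl(K_v|S_v|+h_vH(S_v)\bigr),\qquad\text{where}\quad
H(S):=\sum_{\tau=1}^T d_\tau\bigl(\tau-\max\{s\in S:s\le\tau\}\bigr).
\]

Crowston and Wagner~\cite{CW73} gave exact algorithms with exponential running time. Roundy~\cite{Rou93} designed two heuristics with worst-case ratio at most $2$. Levi, Roundy, and Shmoys~\cite{LRS06} gave a primal-dual $2$-approximation algorithm that also handles time-dependent holding costs. To our knowledge, no ratio below $2$ was known in either setting, and an approximation scheme had not been ruled out in either.

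\subsection{Our contribution}

We settle the existence of an approximation scheme in both settings.

\begin{thm}\label{thm:main}
For every $\epsilon\in(0,1]$ there is a deterministic $(1+\epsilon)$-approximation algorithm for the assembly problem. Its running time is $T^{(1/\epsilon)^{O(1/\epsilon)}}$ times a polynomial in the input size.
\end{thm}

The depth and the degrees of the tree are unrestricted, and all demands and costs may be encoded in binary.

\begin{thm}\label{thm:hard}
Suppose that the holding cost of an item may depend on the period. Then there is a constant $\gamma>0$ such that computing a $(1+\gamma)$-approximation is NP-hard, even for trees with three levels and unit demands.
\end{thm}

A dynamic program over the tree can solve the problem exactly in time $2^{O(T)}$ per item, by trying all sets $S_v$. Our plan is to run such a program on subproblems in which $T$ is replaced by $O_\epsilon(\log T)$. Cutting the horizon into short intervals does not achieve this, because different items are ordered at very different frequencies. Rounding the orders of slow items to a coarse grid fails as well. If the demand rises steeply, then the position of an order matters at $\log T$ different scales, and faster items must use exactly the same position.

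We write the holding cost as the number of uncovered objects in a covering problem. Each object has a width, measured in time, and a height, measured in demand. An item only needs to care about objects whose area is close to a certain ratio of setup cost to holding cost. We round both dimensions to dyadic grids and arrange the objects in \emph{generations}, such that an order of an item is relevant to only a few consecutive generations. We can thus cut after every $O_\epsilon(1)$ generations at a small loss.

The main difficulty is to bound the number of grid cells in the resulting pieces. A single cell can give rise to $\log T$ cells in the next generation, which suggests a bound of $(\log T)^{O_\epsilon(1)}$ and only quasi-polynomial time. However, among objects of equal area, one that is narrower by a factor $2^j$ is higher by the same factor. This lets us charge $j$ new time cells to $j$ existing demand cells, and vice versa. As a result, the number of cells grows only by a constant factor per generation.

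\subsection{Other related work}

If the tree is a path, then the problem is solvable in polynomial time~\cite{Zan69}. For constant demand and an infinite horizon, power-of-two policies are within about $2\%$ of the optimum~\cite{Rou86}. In the joint replenishment problem the tree is a star, but every leaf has its own demands. It is NP-hard~\cite{AJR89} and has a $1.791$-approximation algorithm~\cite{BBC14}. It is APX-hard with deadlines~\cite{NS09} and has an approximation scheme for constant demands~\cite{NS13}. Its extension to arbitrary trees is the multi-level aggregation problem, for which the algorithm of~\cite{LRS06} yields a ratio of $2+\epsilon$; see~\cite{BBB20}.

We use several known techniques. The clusters in Lemma~\ref{lem:clusters} are those of Maxwell and Muckstadt~\cite{MM85} and Roundy~\cite{Rou86,Rou93}. Cutting at random offsets is the shifting technique~\cite{Bak94,HM85}. Batra, Garg, and Kumar~\cite{BGK18} and Rohwedder and Wiese~\cite{RW21} approximate weighted flow time through covering problems that are aligned with a hierarchical grid, and they obtain polynomially many states by spending $O_\epsilon(1)$ bits per scale. Our states obey the same budget. Separating clients by scale, so that one scale can use what another has to buy anyway, appears in the scheme for planar facility location by Cohen-Addad, Pilipczuk, and Pilipczuk~\cite{CPP19}.

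\section{Reduction to a covering problem}

Let $\delta$ be the largest power of two with $\delta\le\epsilon/64$. All logarithms have base $2$, and an interval of periods is a set of consecutive integers. We assume that $T\ge2$. At the loss of a factor $1+2\delta$ we also assume that all $K_v$ and $h_v$ are positive (Appendix~\ref{app:input}). We fix an optimal plan $(S_v^*)_{v\in V}$ and denote its cost by $\OPT$.

\paragraph{Clusters.}
For $C\subseteq V$ we write $K(C):=\sum_{v\in C}K_v$ and $h(C):=\sum_{v\in C}h_v$. Among all subtrees that contain the root, we choose a subtree $C$ that minimizes $K(C)/h(C)$. We call $C$ a \emph{cluster}, set $\lambda_v:=K(C)/h(C)$ for all $v\in C$, and recurse on each component of $V\setminus C$. By scaling the demands up and the holding costs down, we may assume that $\lambda_v\ge1$ for all $v$.

\begin{lem}\label{lem:clusters}
If $u$ is the parent of $v$, then $\lambda_u\le\lambda_v$. Moreover, let $(n_v)_{v\in V}$ be real numbers. If within each cluster they never decrease from parent to child, then $\sum_vK_vn_v\le\sum_v\lambda_vh_vn_v$. If they never increase, then the reverse inequality holds.
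\end{lem}
\begin{proof}
Let $C$ be a cluster with top item $r$. For a cluster $C'$ attached directly below $C$, the set $C\cup C'$ was a candidate when we chose $C$. This gives the first claim.

For $v\in C\setminus\{r\}$, let $C_v$ consist of $v$ and its descendants in $C$. Since $C\setminus C_v$ was a candidate too, we have $K(C_v)\le\lambda_rh(C_v)$. On $C$ we can write $n=n_r\mathbf 1_C+\sum_{v\ne r}(n_v-n_{\mathrm{parent}(v)})\mathbf 1_{C_v}$. Together with $K(C)=\lambda_rh(C)$, this yields both inequalities.
\end{proof}

We define $o_v:=\lambda_v|S_v^*|+H(S_v^*)$. Lemma~\ref{lem:clusters} with $n_v=|S^*_v|$ gives
\begin{equation}\label{eq:lb}
\sum_vh_vo_v\le\OPT .
\end{equation}

\paragraph{Pairs.}
Let $y_t:=d_1+\dots+d_{t-1}$ for $t=1,\dots,T+1$, and let $D:=y_{T+1}$. The period $T+1$ is a dummy. We number the units of demand $0,\dots,D-1$. Unit $z$ is due in the period $\tau(z)$ with $y_{\tau(z)}\le z<y_{\tau(z)+1}$.

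A \emph{pair} is a tuple $q=(\sigma,z)$ of a period and a unit with $2\le\sigma\le\tau(z)$. Its \emph{window} is
\[
I(q):=[\sigma,\tau(z)]=\{t\in[1,T+1]: t\ge\sigma,\ y_t\le z\}.
\]
A set $S$ of periods \emph{hits} $q$ if it meets $I(q)$, and otherwise it \emph{misses} $q$. Missing $q$ means that unit $z$ is carried from period $\sigma-1$ into period $\sigma$. Hence, if $1\in S$, then $H(S)$ is the number of pairs that $S$ misses.

The \emph{width} of $q$ is $X(q):=\tau(z)-\sigma+1$ and its \emph{height} is $Y(q):=z-y_\sigma+1$. Its \emph{extended window} is the interval
\[
I^+(q):=\{t\in[1,T+1]: t\ge\sigma-2\delta X(q),\ y_t\le z+2\delta Y(q)\}.
\]

\paragraph{Clients.}
For each item $v$, let $G_v\ni1$ be a set of periods that minimizes $\delta\lambda_v|G_v|+H(G_v)$. This is a single-item problem and can be solved in polynomial time~\cite{WW58}. The \emph{clients} of $v$ are the pairs in
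\[
Q_v:=\{q: G_v\text{ hits }q\text{ and }\delta^3\lambda_v\le X(q)Y(q)\le\lambda_v/\delta^3\}.
\]
Let $\miss_v$ be the number of clients of $v$ that $S_v^*$ misses.

\begin{lem}\label{lem:G}
We have $\delta\lambda_v|G_v|\le o_v$ and $H(G_v)+\miss_v\le H(S_v^*)+\delta\lambda_v|S_v^*|$.
\end{lem}
\begin{proof}
For the first inequality, compare $G_v$ with $S_v^*$. Adding one period to $G_v$ decreases $H(G_v)$ by at most $\delta\lambda_v$. Therefore, $S^*_v$ hits at most $\delta\lambda_v|S_v^*|$ of the pairs missed by $G_v$. The other pairs missed by $G_v$ and the pairs counted in $\miss_v$ are distinct, and $S_v^*$ misses all of them.
\end{proof}

\paragraph{The covering problem.}
A \emph{zone} is a non-empty interval $Z\subseteq[1,T+1]$. Selecting a zone stands for placing an order somewhere in it. An interval $W\subseteq[2,T]$ is \emph{heavy for $v$} if at least $\lambda_v/\delta$ pairs have their window in $W$. A zone is \emph{safe for $v$} if it contains $1$ or $T+1$, or if it is heavy for $v$. Our final plan will order $v$ in every interval that is heavy for $v$, so the children of $v$ can rely on safe zones.

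In the covering problem (CP) we select a family $\Z_v$ of zones for each item $v$, subject to the following rule.
\begin{itemize}
\item[$(*)$] Let $u$ be the parent of $v$ and let $Z\in\Z_v$. Then $Z\in\Z_u$, or else $u$ and $v$ lie in different clusters and $Z$ is safe for $u$.
\end{itemize}
Let $\pen_v$ be the number of clients $q\in Q_v$ such that $I^+(q)$ contains no zone of $\Z_v$. The objective is to minimize $\sum_v(K_v|\Z_v|+h_v\pen_v)$.

We want to turn a solution to (CP) into a plan. For this we first show that $\pen_v$ controls all the holding cost, including that of pairs which are not clients. The \emph{triangle} of a pair $q_0=(\sigma_0,z_0)$ is the set of all pairs $(\sigma,z)$ with $\sigma\ge\sigma_0$ and $z\le z_0$. We call $I(q_0)$ the window of this triangle; it contains the windows of all its pairs. Note that the pairs whose windows lie in a given interval form a triangle, unless there are none.

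\begin{lem}\label{lem:triangles}
Consider a solution to (CP), an item $v$, and triangles with at most $3\lambda_v/\delta$ pairs each. Suppose that their windows are pairwise disjoint and contain no zone of $\Z_v$. Then the total number of pairs in these triangles is at most
\[
\Psi_v:=\frac{H(G_v)+\pen_v+\delta o_v}{1-5\delta}.
\]
\end{lem}
\begin{proof}
Let $M$ be this total, and let $\Delta$ be one of the triangles, defined by $q_0=(\sigma_0,z_0)$. We call $q=(\sigma,z)\in\Delta$ \emph{interior} if
\[
\sigma-\sigma_0+1>2\delta X(q)\qquad\text{and}\qquad z_0-z+1>2\delta Y(q).
\]
The pairs of $\Delta$ with a fixed $z$ form a row that starts at $\sigma_0$, and each of them has width at most the length of this row. So the first condition fails for at most a $2\delta$-fraction of each row. In the same way, the second condition fails for at most a $2\delta$-fraction of each column. Thus at most $4\delta M$ pairs are not interior.

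For an interior pair $q$ we have $I^+(q)\subseteq I(q_0)$. Also, the rectangle $[\sigma_0,\sigma]\times[z,z_0]$ lies in $\Delta$. Hence $4\delta^2X(q)Y(q)<|\Delta|$, which gives $X(q)Y(q)\le\lambda_v/\delta^3$.

We call a pair \emph{light} if $G_v$ hits it and $X(q)Y(q)<\delta^3\lambda_v$. Fix $g\in G_v\cap I(q_0)$ and consider the pairs of $\Delta$ for which $g$ is the first element of $G_v$ in their window. They form a rectangle $[g-b+1,g]\times[y_g,z_0]$ for some $b\ge1$. A pair $(\sigma,z)$ in it has width at least $g-\sigma+1$ and height at least $z-y_g+1$. At most a $\delta$-fraction of the rectangle satisfies $g-\sigma+1\le\delta b$. Every other light pair in it satisfies $z-y_g+1<\delta^2\lambda_v/b$, so there are at most $\delta^2\lambda_v$ of those. Each $g$ lies in the window of at most one triangle. By Lemma~\ref{lem:G}, the number of light pairs in all triangles is therefore at most $\delta M+\delta^2\lambda_v|G_v|\le\delta M+\delta o_v$.

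An interior pair that is hit by $G_v$ and is not light is a client, and it is counted in $\pen_v$. We conclude that $M\le4\delta M+H(G_v)+(\delta M+\delta o_v)+\pen_v$.
\end{proof}

\begin{lem}\label{lem:plan}
Given a solution to (CP) of cost $\Gamma$, we can compute in polynomial time a plan of cost at most
\[
\frac{1+2\delta}{1-5\delta}\Bigl(\Gamma+\sum_v\bigl(K_v+h_vH(G_v)\bigr)+\delta\cdot\OPT\Bigr).
\]
\end{lem}
\begin{proof}
We construct the sets $S_v$ from the root downwards. We maintain that $1\in S_v$, that $S_v\cup\{T+1\}$ meets every zone in $\Z_v$, and that $S_v$ meets every interval that is heavy for $v$.

Let $u$ be the parent of $v$; for the root we read $S_u$ as $[1,T]$. By $(*)$, the set $S_u\cup\{T+1\}$ meets every zone of $\Z_v$. We pick one of its elements in each of these zones, discard $T+1$, add $1$, and call the result $S_v'$. Since $\lambda_u\le\lambda_v$, the set $S_u$ meets every interval that is heavy for $v$. Let $R_v\subseteq S_u$ be inclusion-minimal such that $S_v:=S'_v\cup R_v$ also meets all these intervals.

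\emph{Holding cost.} Consider the maximal subintervals of $[2,T]$ that avoid $S_v$. They are not heavy for $v$, they contain no zone of $\Z_v$, and they contain the windows of all pairs missed by $S_v$. So Lemma~\ref{lem:triangles} gives $H(S_v)\le\Psi_v$.

\emph{Setup cost.} Let $\nu_v$ be the maximum number of disjoint intervals that are heavy for $v$ and contain no zone of $\Z_v$. By minimality, each $r\in R_v$ lies in a heavy interval that contains no other element of $S_v$. Such an interval avoids $S'_v$, so it contains no zone of $\Z_v$. If we take these intervals for every second element of $R_v$, then they are disjoint. Hence $|R_v|\le2\nu_v$.

To bound $\nu_v$, choose for each of the $\nu_v$ intervals a smallest triangle with at least $\lambda_v/\delta$ pairs whose window lies in it. Deleting the column $\sigma_0$ or the row $z_0$ of this triangle leaves a smaller triangle or the empty set. These two sets cover everything except $(\sigma_0,z_0)$. So the triangle has at most $2\lambda_v/\delta+1\le3\lambda_v/\delta$ pairs, and Lemma~\ref{lem:triangles} gives $\nu_v\lambda_v/\delta\le\Psi_v$.

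Within a cluster, $\lambda_v$ is constant and $\Z_v$ can only shrink from parent to child. Thus $\nu_v$ can only grow, and Lemma~\ref{lem:clusters} yields
\[
\sum_vK_v|R_v|\le2\sum_v\lambda_vh_v\nu_v\le2\delta\sum_vh_v\Psi_v .
\]
Altogether, the plan costs at most $\sum_vK_v(1+|\Z_v|)+(1+2\delta)\sum_vh_v\Psi_v$. The claim follows with~\eqref{eq:lb}.
\end{proof}

\section{Computing an approximate solution}

A \emph{decomposition} is a partition of all pairs into \emph{pieces}, together with a family $\Z(P)$ of zones for each piece $P$. The subproblem of $P$ is (CP) with the clients $Q_v\cap P$, where only zones from $\Z(P)$ may be selected. Let $\opt(P)$ be its optimal value. If we solve all subproblems and take the union of the selected zones for each item, then $(*)$ still holds. So we obtain a solution to (CP) of cost at most $\sum_P\opt(P)$.

\begin{lem}\label{lem:dp}
The subproblem of $P$ can be solved in time $4^{|\Z(P)|}$ times a polynomial in the input size.
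\end{lem}
\begin{proof}
For an item $v$ and $\Z\subseteq\Z(P)$, let $F(v,\Z)$ be the minimum cost for the subtree of $v$ when $\Z_v=\Z$. It is the cost of $v$ itself plus, for each child $w$, the minimum of $F(w,\Z')$ over all $\Z'$ that $(*)$ permits. We compute these values from the leaves upwards.
\end{proof}

It remains to find a decomposition with few zones per piece in which few orders are paid more than once. Section~\ref{sec:pieces} is devoted to the following lemma.

\begin{lem}\label{lem:decomp}
We can compute polynomially many decompositions in polynomial time, such that every piece $P$ satisfies $|\Z(P)|\le(1/\delta)^{O(1/\delta)}\log T$, and at least one of the decompositions satisfies
\[
\sum_P\opt(P)\le(1+\delta)^3\sum_vK_v(|S_v^*|-1)+\sum_vh_v\miss_v .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each decomposition we solve all subproblems by Lemma~\ref{lem:dp} and apply Lemma~\ref{lem:plan} to the union of their solutions. We return the cheapest plan found. The running time is as claimed. Lemma~\ref{lem:G} and~\eqref{eq:lb} give
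\[
\sum_vh_v\bigl(H(G_v)+\miss_v\bigr)\le\sum_vh_vH(S_v^*)+\delta\cdot\OPT .
\]
Hence the plan costs at most
\[
\frac{1+2\delta}{1-5\delta}\bigl((1+\delta)^3+2\delta\bigr)\OPT\le(1+14\delta)\OPT .
\]
Together with the initial loss of $1+2\delta$, the ratio is at most $1+\epsilon$.
\end{proof}

\section{Pieces of logarithmic size}\label{sec:pieces}

In this section we prove Lemma~\ref{lem:decomp}. We use the parameters
\[
c:=6\log(1/\delta)+2,\qquad k:=(c+1)/\delta,\qquad L:=\lceil\log T\rceil+c .
\]
The decomposition depends on three independent, uniformly random offsets $\omega_1\in\{0,\dots,kL-1\}$ and $\omega_2,\omega_3\in\{0,\dots,k-1\}$. The algorithm enumerates all their values. Although there may be exponentially many pairs, they can be handled in polynomially many classes; see Appendix~\ref{app:classes}.

\subsection{Definition of the pieces}

\paragraph{Boxes.}
Consider a pair $q=(\sigma,z)$. Let $\alpha(q)$ and $\beta(q)$ be $X(q)$ and $Y(q)$ rounded down to powers of two, and let $\area(q):=\alpha(q)\beta(q)$. A \emph{dyadic interval} has the form $[i2^e,(i+1)2^e)$ with $i,e\in\mathbb Z$.

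We define $\bx(q)$ as the smallest rectangle of integer points that contains $[\sigma,\tau(z)]\times[y_\sigma,z]$ and whose two sides are unions of dyadic intervals of lengths $\max\{1,\delta\alpha(q)\}$ and $\max\{1,\delta\beta(q)\}$, respectively. We call them the \emph{time side} and the \emph{demand side}. The rounding moves each end of the time side by at most $\delta X(q)$ and each end of the demand side by at most $\delta Y(q)$. The sides contain fewer than $4\alpha(q)$ and $4\beta(q)$ integers. Let
\[
J(q):=\{t\in[1,T]:(t,y_t)\in\bx(q)\}.
\]
This is an interval with $I(q)\subseteq J(q)\subseteq I^+(q)$.

\paragraph{Bands.}
We cut the range of areas at all values $2^e$ with $e\equiv\omega_1\pmod{kL}$. A \emph{band} consists of all pairs with $\mu\le\area(q)<\mu'$, for two consecutive such values $\mu$ and $\mu'=2^{kL}\mu$. The pairs of this band satisfy $\mu/T\le\beta(q)<\mu'$. Everything below is done separately for each band.

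\paragraph{Generations and layers.}
Every period $t$ starts with the threshold $\ell_0(t):=\mu'$. For $i=0,1,\dots$, let $\Pi_i$ be the set of pairs $q$ in the band such that $\area(q)\ge\ell_i(t)$ for some $t\in J(q)$. We define
\begin{gather*}
\alpha_i(t):=\min\{\alpha(q):q\in\Pi_i,\ t\in J(q)\},\qquad
\beta_i(t):=\min\{\beta(q):q\in\Pi_i,\ t\in J(q)\},\\
\ell_{i+1}(t):=\min\{\ell_i(t)/2,\ \alpha_i(t)\beta_i(t)\},
\end{gather*}
where $\min\emptyset=\infty$. Then $\emptyset=\Pi_0\subseteq\Pi_1\subseteq\cdots$, and $\Pi_{kL}$ is the whole band. The pairs in $\Pi_i\setminus\Pi_{i-1}$ form \emph{generation} $i$.

We cut the sequence of generations at $0$ and at all positive $i\equiv\omega_2\pmod k$. For two consecutive cuts $i_0<i_1$ we call $\Pi_{i_1}\setminus\Pi_{i_0}$ a \emph{layer}.

\paragraph{Blocks.}
For the layer $\Pi_{i_1}\setminus\Pi_{i_0}$ we choose an inclusion-maximal set of periods, called \emph{markers}, with the following property: if $q$ is in the band and $q\notin\Pi_{i_0}$, then $J(q)$ contains at most one marker. This choice is made independently of $\omega_3$. We number the markers from left to right. We partition $[1,T]$ into \emph{blocks} by starting a new block at each marker whose number is congruent to $\omega_3$ modulo $k$. A \emph{piece} consists of all pairs $q$ of one layer for which $J(q)$ starts in one given block.

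\paragraph{Zones.}
Let $P$ be a piece, and let $t$ be a period such that $P_t:=\{q\in P:t\in J(q)\}$ is not empty. We define
\[
Z_P(t):=\bigcap_{q\in P_t}I^+(q),\qquad
\alpha_P(t):=\min_{q\in P_t}\alpha(q),\qquad
\beta_P(t):=\min_{q\in P_t}\beta(q).
\]
The set $Z_P(t)$ is an interval that contains $t$. The family $\Z(P)$ consists of all these zones.

\begin{lem}\label{lem:unsafe}
If $Z_P(t)$ is not safe for an item $v$, then $\alpha_P(t)\beta_P(t)\le\lambda_v/\delta^3$.
\end{lem}
\begin{proof}
Let $a:=\max\{1,\delta\alpha_P(t)\}$ and $b:=\max\{1,\delta\beta_P(t)\}$. Every $q=(\sigma,z)\in P_t$ satisfies $t\ge\sigma-\delta X(q)$ and $y_t\le z+\delta Y(q)$, as well as $a-1\le\delta X(q)$ and $b-1\le\delta Y(q)$. So $Z_P(t)$ contains every $t'\in[1,T+1]$ with $t'\ge t-a+1$ and $y_{t'}\le y_t+b-1$.

Since $Z_P(t)$ contains neither $1$ nor $T+1$, we have $t-a+1\ge2$ and $y_t+b-1<D$. Therefore, all $ab$ elements of $[t-a+1,t]\times[y_t,y_t+b-1]$ are pairs, and their windows lie in $Z_P(t)$. The zone is not heavy for $v$, so $\delta^2\alpha_P(t)\beta_P(t)\le ab<\lambda_v/\delta$.
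\end{proof}

\subsection{Number of zones in a piece}

We fix a band and let $T':=2^{\lceil\log T\rceil}$. A \emph{time cell} is a dyadic interval of length at most $T'$, and a \emph{demand cell} is a dyadic interval of length at most $\mu'$. Lengths below $1$ are allowed.

A \emph{system} $(\A,\B)$ consists of a finite set $\A$ of time cells and a finite set $\B$ of demand cells, each closed under passing to a larger cell of the same kind that contains a given one. Its \emph{size} is $|\A|+|\B|$. For a period $t$, let $\A(t)$ be the length of the shortest cell of $\A$ that contains $t$, and let $\B(t)$ be the length of the shortest cell of $\B$ that contains $y_t$. These values are $\infty$ if there is no such cell. We use two notions for a pair $q$ of the band.
\begin{itemize}
\item The system \emph{resolves} $q$ if $\A$ contains all cells of length $\alpha(q)$ that meet the time side of $\bx(q)$, and $\B$ contains all cells of length $\beta(q)$ that meet its demand side. In this case $\A(t)\le\alpha(q)$ and $\B(t)\le\beta(q)$ for all $t\in J(q)$.
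\item The pair $q$ is \emph{exposed} if $\A(t)\B(t)\le\area(q)$ for some $t\in J(q)$. We fix such a period and call it $t(q)$.
\end{itemize}

The next lemma is the charging argument mentioned in the introduction.

\begin{lem}\label{lem:growth}
Every system $(\A,\B)$ can be extended to a system $(\A',\B')$ of at most $53$ times its size that resolves all exposed pairs and satisfies $\A'(t)\le\A(t)/2$ for all $t$.
\end{lem}
\begin{proof}
We begin with the time cells. We scan the exposed pairs in non-decreasing order of $\alpha(q)$ and \emph{select} $q$ if $J(q)$ is disjoint from $J(q')$ for all previously selected $q'$. For each selected $q$ we add to $\A$ all time cells of length at least $\alpha(q)$ that contain $t(q)$. Let $\A^*$ be the result.

Suppose that a selected pair $q$ contributes new cells, and let $t:=t(q)$. Their number is at most
\[
\log\frac{\A(t)}{\alpha(q)}\le\log\frac{\beta(q)}{\B(t)} .
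\]
The right-hand side is the number of cells $B\in\B$ that contain $y_t$ and have length $|B|<\beta(q)$. We let $q$ charge one unit to each of these cells.

We claim that each $B\in\B$ is charged at most twice. Let $f$ and $l$ be the first and the last period $s\in[1,T]$ with $y_s\in B$. Suppose that $q=(\sigma,z)$ charges $B$. Then $J(q)$ meets $[f,l]$. If it contained neither $f$ nor $l$, then we would have $f<\sigma\le\tau(z)<l$ and hence $y_f\le y_\sigma\le z<y_l$. This would give $\beta(q)\le Y(q)\le y_l-y_f<|B|$, a contradiction. So $J(q)$ contains $f$ or $l$. The intervals of the selected pairs are disjoint, which proves the claim. Thus $|\A^*|\le|\A|+2|\B|$.

Next, for each cell of $\A^*$ we add the eight nearest cells of the same length on either side. The resulting set is closed under passing to larger cells, and it has at most $17(|\A|+2|\B|)$ elements. Let $q$ be any exposed pair. There is a selected pair $q'$ with $\alpha(q')\le\alpha(q)$ and $J(q)\cap J(q')\ne\emptyset$. The time sides of their boxes intersect, so the time side of $\bx(q)$ lies within distance $8\alpha(q)$ of $t(q')$. The set $\A^*$ contains the cell of length $\alpha(q)$ around $t(q')$. Hence all time cells required for $q$ are now present.

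We treat the demand cells in the same way. Here we scan the exposed pairs by $\beta(q)$, and a selected pair $q$ charges the cells $A\in\A$ with $t(q)\in A$ and $|A|<\alpha(q)$. As $J(q)$ has at least $\alpha(q)$ elements, it contains the first or the last period in $A$. So again each cell is charged at most twice, and we end with at most $17(|\B|+2|\A|)$ demand cells.

Finally, we add both halves of every cell of $\A$. The total size is at most $51(|\A|+|\B|)+2|\A|$.
\end{proof}

\begin{lem}\label{lem:size}
Every piece $P$ satisfies $|\Z(P)|\le(1/\delta)^{O(1/\delta)}\log T$.
\end{lem}
\begin{proof}
Suppose that $P$ belongs to the layer $\Pi_{i_1}\setminus\Pi_{i_0}$. Let $R$ be the interval that starts with the block of $P$ and ends at the second marker after this block, or at $T$ if there is no such marker. For $q\in P$ the interval $J(q)$ contains at most one marker, so $J(q)\subseteq R$. We call the markers in $R$ and the two endpoints of $R$ \emph{anchors}. There are at most $k+4$ of them.

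We define a system $(\A_0,\B_0)$. For each anchor $p$, it contains all time cells of length at least $1$ that contain $p$, and all demand cells of length at least $\mu/T'$ that contain $y_p$. For each of these cells it also contains the four nearest cells of the same length on either side. This system has size $O(k^2L)$, and it resolves every pair $q$ of the band for which $J(q)$ contains an anchor.

Let $(\A_{j+1},\B_{j+1})$ be obtained from $(\A_j,\B_j)$ by Lemma~\ref{lem:growth}. We prove the following statements for all $j\ge0$.
\begin{enumerate}
\item[(a)] $\A_j(t)\B_j(t)\le\max\{\mu,\ell_{i_0+j}(t)\}$ for all $t\in R$.
\item[(b)] The system $(\A_{j+1},\B_{j+1})$ resolves every $q\in\Pi_{i_0+j}$ with $J(q)\cap R\ne\emptyset$.
\end{enumerate}

First, consider (a) for $j=0$. If $t$ is a marker, then $\A_0(t)\B_0(t)\le\mu/T'$. Otherwise, since the set of markers is maximal, the band has a pair $q\notin\Pi_{i_0}$ such that $J(q)$ contains both $t$ and a marker. Either this marker lies in $R$, or $J(q)$ contains an endpoint of $R$. In both cases $q$ is resolved, and so $\A_0(t)\B_0(t)\le\area(q)<\ell_{i_0}(t)$.

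Next, we derive (b) from (a). If $J(q)\not\subseteq R$, then $J(q)$ contains an endpoint of $R$, and $q$ is resolved from the start. If $J(q)\subseteq R$, then $\area(q)\ge\ell_{i_0+j}(t)$ for some $t\in J(q)\subseteq R$. Also $\area(q)\ge\mu$. So $q$ is exposed in $(\A_j,\B_j)$ and resolved in the next system.

Finally, we derive (a) for $j+1$. Let $t\in R$. By (b) we have $\A_{j+1}(t)\le\alpha_{i_0+j}(t)$ and $\B_{j+1}(t)\le\beta_{i_0+j}(t)$. By Lemma~\ref{lem:growth} we have $\A_{j+1}(t)\B_{j+1}(t)\le\A_j(t)\B_j(t)/2$. The claim follows from the definition of $\ell_{i_0+j+1}(t)$.

Since $i_1\le i_0+k$, the system $(\A_{k+1},\B_{k+1})$ resolves all pairs in $P$. Its size is $N=O(53^{k}k^2L)$. For $q\in P$, each end of a side of $\bx(q)$ lies in a cell of this system, at one of at most $2/\delta$ positions determined by that cell. So the intervals $J(q)$ with $q\in P$ have only $O(N/\delta)$ distinct endpoints. Consequently, $P_t$ and $Z_P(t)$ take only $O(N/\delta)$ distinct values. The lemma follows because $k=O(\log(1/\delta)/\delta)$.
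\end{proof}

\subsection{Cost of the decomposition}

Let $u$ be an item and let $t$ be a period. We call a piece $P$ \emph{critical} for $(u,t)$ if
\begin{enumerate}
\item[(i)] some $q\in P_t$ has $\area(q)\ge\delta^3\lambda_u/4$, and
\item[(ii)] $\alpha_P(t)\beta_P(t)\le\lambda_u/\delta^3$.
\end{enumerate}
The two bounds differ by exactly the factor $2^c$. We will see that an order of $u$ in period $t$ has to be paid only in critical pieces.

\begin{lem}\label{lem:critical}
The expected number of pieces that are critical for $(u,t)$ is at most $(1+\delta)^3$.
\end{lem}
\begin{proof}
\emph{Bands.} Suppose that the band with limits $\mu$ and $\mu'$ contains a critical piece. Then $\mu'>\delta^3\lambda_u/4$ by (i). Also, $\mu\le T\lambda_u/\delta^3$ by (ii), because $\beta_P(t)\ge\mu/T$. The bands with these two properties are consecutive, and every cut between two of them lies in $(\delta^3\lambda_u/4,\,T\lambda_u/\delta^3]$. This range contains at most $L$ powers of two, and each is a cut with probability $1/(kL)$. So in expectation there are at most $1+1/k$ such bands.

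\emph{Layers.} Fix $\omega_1$ and a band. Let $i^*\ge0$ be minimal with $\ell_{i^*}(t)\le\lambda_u/\delta^3$. Suppose that the layer $\Pi_{i_1}\setminus\Pi_{i_0}$ contains a critical piece $P$. By (ii),
\[
\ell_{i_1+1}(t)\le\alpha_{i_1}(t)\beta_{i_1}(t)\le\alpha_P(t)\beta_P(t)\le\lambda_u/\delta^3,
\]
so $i_1\ge i^*-1$. The pair in (i) is not in $\Pi_{i_0}$, so $\ell_{i_0}(t)>\delta^3\lambda_u/4$. The thresholds at least halve in each step, and thus $i_0<i^*+c$. The layers with these two properties are consecutive, and every cut between two of them lies in $[i^*-1,i^*+c-1]$. In expectation there are at most $1+(c+1)/k$ such layers.

\emph{Blocks.} Fix $\omega_2$ and a layer. Let $s$ be the leftmost starting point of an interval $J(q)\ni t$ with $q$ in this layer. All these intervals start in $[s,t]$, and $[s,t]$ contains at most one marker. This marker starts a block with probability $1/k$. So in expectation at most $1+1/k$ pieces of the layer satisfy $P_t\ne\emptyset$.

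Each of the three bounds is at most $1+\delta$, and the offsets are independent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
The bound on $|\Z(P)|$ is Lemma~\ref{lem:size}. For the cost, we construct a solution to the subproblem of each piece $P$. We put $Z_P(t)$ into $\Z_u$ whenever there is an item $v$ in the subtree of $u$, possibly $v=u$, such that
\begin{itemize}
\item $t\in S_v^*$ and $t\in I(q)$ for some client $q\in Q_v\cap P$, and
\item $v$ lies in the cluster of $u$, or $Z_P(t)$ is not safe for $u$.
\end{itemize}

We first check $(*)$. Suppose that $Z=Z_P(t)$ was put into $\Z_u$ because of $v$, and let $u'$ be the parent of $u$. If $Z$ is not safe for $u'$, then $Z\in\Z_{u'}$. If $Z$ is safe for $u'$ and the clusters of $u$ and $u'$ differ, then nothing is required. In the remaining case $\lambda_u=\lambda_{u'}$, so $Z$ is safe for $u$ too. Then $v$ lies in the common cluster, and again $Z\in\Z_{u'}$.

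Next, suppose that some $t\in S_v^*$ hits a client $q\in Q_v\cap P$. Then $Z_P(t)\in\Z_v$ and $Z_P(t)\subseteq I^+(q)$. Therefore, over all pieces, at most $\miss_v$ clients of $v$ are penalized.

Finally, suppose that $Z_P(t)$ was put into $\Z_u$ because of $v$ and $q$. Then $t\in S_u^*\setminus\{1\}$, and we claim that $P$ is critical for $(u,t)$. Condition (i) holds because $q\in P_t$ and $\area(q)\ge X(q)Y(q)/4\ge\delta^3\lambda_v/4\ge\delta^3\lambda_u/4$. If $v$ lies in the cluster of $u$, then (ii) follows from $\alpha_P(t)\beta_P(t)\le\area(q)\le\lambda_v/\delta^3=\lambda_u/\delta^3$. Otherwise it follows from Lemma~\ref{lem:unsafe}.

By Lemma~\ref{lem:critical}, item $u$ selects at most $(1+\delta)^3(|S_u^*|-1)$ zones in expectation, summed over all pieces. So the claimed inequality holds in expectation, and hence for some choice of the offsets.
\end{proof}

\section{Time-dependent holding costs}

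In this section we prove Theorem~\ref{thm:hard}. Now item $v$ pays $h_{v,\sigma}\ge0$ for each pair $(\sigma,z)$ that $S_v$ misses. We set all demands to $1$. Then $v$ pays $h_{v,\sigma}(\sigma'-\sigma)$ for period $\sigma$, where $\sigma'$ is the first element of $S_v\cup\{T+1\}$ with $\sigma'\ge\sigma$. We think of this as a \emph{request} of weight $h_{v,\sigma}$ that arrives at time $\sigma$ and waits for the next order of $v$.

We reduce from \textsc{Max-Cut} in cubic graphs, which is NP-hard to approximate within some constant factor larger than $1$~\cite{AK00}. Let the graph have vertices $1,\dots,n$ and edge set $E$, where $|E|=3n/2$.

\paragraph{Construction.}
Let $s:=1000n$, $U:=s^6$, $T:=2U-1$, and $r_i:=is^4$. Note that $r_{n+1}\le U/s$. Each vertex $i$ has two \emph{literals} $i^+$ and $i^-$. A literal has three times $e<f<g$ and a weight $w$:
\[
\begin{array}{c|cccc}
 & e & f & g & w\\ \hline
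i^+ & r_i & r_i+1 & r_i+1+s^2 & 1/s\\
i^- & r_i+1 & r_i+1+s^2 & r_{i+1} & 1/s^3
\end{array}
\]
In both cases $w(f-e)=1/s$ and $w(g-e)\ge s/2$. In a plan, we call a literal \emph{true} if the root orders in $[f,g)$.

The root has setup cost $6$ and requests of weight $s$ at the times $r_1,\dots,r_n,U$. For each edge $\{i,j\}$ there are two \emph{gadgets}, one for the literals $i^+,j^-$ and one for $i^-,j^+$. A gadget consists of a child of the root, with setup cost $1$ and no requests, and two leaves below it, one per literal. A leaf has setup cost $3$ and three requests: one of weight $w$ at time $e$, one of weight $1/U$ at time $f$, and one of weight $3/U$ at time $U$.

Let $\phi(0):=0$, $\phi(1):=2$, and $\phi(2):=3$. We will show that a gadget with $x$ false literals costs $21+\phi(x)$, up to an error of $2/s$. If exactly one literal per vertex is true, then the true literals define a cut. The two values $\phi(x)$ of an edge sum to $3$ if it is cut and to $4$ otherwise. Let $C:=12n+12+46|E|$, which is at most $84n$.

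\begin{lem}\label{lem:hard}
A cut of size $\kappa$ yields a plan of cost at most $C-\kappa+0.01$. Conversely, from a plan of cost $\Gamma<s/2$ we can compute a cut of size $\kappa$ with $\Gamma\ge C-\kappa-0.01$.
\end{lem}
\begin{proof}
Given a cut, we choose one literal per vertex according to its side. The root orders at $1$, at $r_1,\dots,r_n,U$, and at the time $f$ of each chosen literal. This costs $12n+12$. Each leaf orders at time $1$, and also at $f$ if its literal is true and at $e$ otherwise. The root orders at all these times, and the middle item of a gadget orders whenever one of its leaves does.

A gadget then pays $15$ for setups, $6$ for its third requests, and at most $2/s$ for its first requests. If one literal is false, then its second request costs at most $2$. If both are false, then we let all three items of the gadget also order at $U$. This adds $7$ for setups and saves $6$ on the third requests, and the second requests cost at most $1$ each. So the gadget costs at most $21+\phi(x)+2/s$. Summing over the $3n$ gadgets proves the first claim.

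Now consider a plan of cost less than $s/2$. The root must order at $1,r_1,\dots,r_n,U$, and every leaf must order in its interval $[e,g)$. The leaves of $i^-$ force at least one literal of vertex $i$ to be true. If $n_2$ vertices have two true literals, then the root pays at least $12n+12+6n_2$.

In a gadget, the orders at time $1$ and in the two disjoint intervals $[e,g)$ cost $15$. Each leaf pays a further $3$, either for an order in $[U,T]$ or for its third request. The leaf of a false literal has no order in $[f,g)$. So for its second request there are three cases:
\begin{itemize}
\item it is served by an additional order before $U$, which costs $3$;
\item it is served in $[U,T]$, which costs at least $1-1/s$ and requires an order of the middle item in $[U,T]$, at cost $1$;
\item it waits until $T+1$, which costs at least $2-1/s$.
\end{itemize}
Only the order of the middle item can be shared by the two leaves. Hence the gadget costs at least $21+\phi(x)-2/s$.

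For each vertex with two true literals we declare one of them false. This literal occurs in three gadgets, so the sum of the values $\phi(x)$ grows by at most $6$. The term $6n_2$ pays for these increases, and the resulting cut proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance has polynomial size, and its optimum is at most $85n$. By Lemma~\ref{lem:hard}, a $(1+\gamma)$-approximate plan with $\gamma\le1$ yields a cut whose size is within $85\gamma n+0.02$ of the maximum. The maximum is at least $3n/4$. For a small enough constant $\gamma$, finding such a cut is NP-hard.
\end{proof}

\appendix
\section{Omitted details}

\subsection{Preparing the input}\label{app:input}

If $K(V)=0$, then ordering every item in every period costs nothing. Otherwise $\OPT\ge K(V)>0$, because all items are ordered in period $1$. We add $\delta K(V)/(|V|T)$ to every setup cost and $\delta K(V)/(|V|TD)$ to every holding cost, where $D$ is the total demand. Since $|S|\le T$ and $H(S)\le TD$ for every set $S$ of order periods, the cost of any plan grows by at most $2\delta K(V)\le2\delta\cdot\OPT$.

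For a given $\lambda$, a bottom-up pass finds a rooted subtree that minimizes $K(C)-\lambda h(C)$. The minimum ratio $K(C)/h(C)$ is a rational number of polynomial encoding length, so binary search finds each cluster in polynomial time. If we multiply all demands by an integer and divide all holding costs by it, then the cost of every plan stays the same and each $\lambda_v$ is multiplied by this integer. This ensures $\lambda_v\ge1$.

\subsection{Classes of pairs}\label{app:classes}

Fix $\sigma$ and $\tau$, and consider the pairs $q=(\sigma,z)$ with $\tau(z)=\tau$. They have the same window and the same width, and their height increases with $z$. As $z$ increases, $\beta(q)$ takes $O(\log(2D))$ values, and for each of them $\bx(q)$ takes $O(1/\delta)$ values. The interval $I^+(q)$ changes at most $T$ times, and membership in $Q_v$ changes at most twice for each item $v$.

Thus all pairs fall into polynomially many classes, each given by $\sigma$ and a range of values $z$, on which all of this data is constant. The algorithm works with one representative per class and with the size of the class. In particular, there are only polynomially many non-empty pieces. They, their zones, and all penalties can be computed in polynomial time.

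\end{document}
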